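\documentclass[preprint,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\eu}{\operatorname{eu}}
\newcommand{\eop}{\hfill\rule{2mm}{2mm}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newdefinition{example}{Example}\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Multivariate Matrix Extension with Symmetry and Existence of Symmetric
Biorthogonal Multiwavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(P,\wt P)$ be a biorthogonal pair of $r\times s$ matrices of Laurent
polynomials in $d$ variables with the same compatible point symmetry. For $d=1$
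such a pair always extends to a square biorthogonal pair with symmetry. We show
that for $d\ge2$ there are obstructions of three kinds: combinatorial,
arithmetic and topological. When $s-r>d$, we give an explicit necessary and
sufficient condition for an extension to exist, and we construct one whose
support grows linearly with that of the given pair. For real coefficients this
range is sharp in every even dimension. In two variables we solve the problem
for all $r$ and $s$, over both $\R$ and $\C$. As an application, symmetric
biorthogonal refinable vectors with a scalar dilation always have symmetric
biorthogonal multiwavelets, in every dimension. In the plane, real symmetric
biorthogonal refinable functions have real symmetric wavelets for every dilation
matrix. In dimension four this is false.
\end{abstract}

\begin{keyword}
Matrix extension\sep symmetry\sep multivariate Laurent polynomials\sep
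biorthogonal multiwavelets\sep linear-phase filter banks
\MSC[2020] 42C40\sep 13C10\sep 15A54\sep 65T60
\end{keyword}
\end{frontmatter}

\section{Introduction and Main Result}

Matrix extension is the step that turns low-pass filters into a filter bank, and
refinable functions into wavelets. If no symmetry is required, a biorthogonal
extension exists in any number of variables, by the Laurent polynomial form of
the Quillen--Suslin theorem \cite{Swan}. With symmetry, the univariate problem
was solved by Han and Zhuang \cite{HZ} in the orthogonal case and by Zhuang
\cite{Zhuang} in the biorthogonal case. This paper treats the biorthogonal
problem with symmetry in several variables. We begin with the notation needed to
state it.

Let $\F$ be a subfield of $\C$ closed under conjugation, and let
$R:=\F[z_1^{\pm1},\dots,z_d^{\pm1}]$. Matrices have entries in $R$, and
invertible means invertible over $R$. For $P=\sum_kP_kz^k$ put
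$P^*:=\sum_k\overline{P_k}^{\,T}z^{-k}$ and
$\deg P:=\max\{|k|_\infty:P_k\ne0\}$. We write
\[
1/z:=(1/z_1,\dots,1/z_d),\quad \sigma_i:=z_i-1/z_i,\quad
X:=(\C\setminus\{0\})^d,\quad \Omega:=\{1,-1\}^d,
\]
and $\T^d\subset X$ is the unit torus.

Let $\Theta:=\{\pm z^c:c\in\Z^d\}$. A Laurent polynomial $p$ has
\emph{symmetry} $\theta\in\Theta$ if $p(z)=\theta(z)p(1/z)$, that is, if its
coefficients are symmetric or antisymmetric about $c/2$. For $\alpha\in\Theta^r$
and $\beta\in\Theta^s$, an $r\times s$ matrix $P$ has \emph{type}
$(\alpha,\beta)$ if its $(j,k)$-entry has symmetry $\beta_k/\alpha_j$. With
$D_\alpha:=\diag(\alpha)$, this reads
\begin{equation}\label{type}
D_\alpha(z)P(z)=P(1/z)D_\beta(z).
\end{equation}
For $d=1$ this is the compatible symmetry of \cite{HZ,Zhuang}. A product of
matrices of types $(\alpha,\beta)$ and $(\beta,\gamma)$ has type
$(\alpha,\gamma)$. The matrices $P^*$ and $P^{-1}$, when the latter exists, have
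type $(\beta,\alpha)$. Multiplying $\alpha$ and $\beta$ by a common element of
$\Theta$ does not change \eqref{type}.

The \emph{matrix extension problem with symmetry} is the following. Let
$P,\wt P$ be $r\times s$ matrices of type $(\alpha,\beta)$ with $P\wt P^*=I_r$,
and let
\[
n:=s-r\ge1 .
\]
Find $\gamma\in\Theta^n$ and $s\times s$ matrices $P_e,\wt P_e$ of type
$((\alpha,\gamma),\beta)$ whose first $r$ rows are $P,\wt P$ and which satisfy
$P_e\wt P_e^*=I_s$. We call $(P_e,\wt P_e)$ a \emph{symmetric extension}. In
wavelet analysis, $P$ and $\wt P$ come from symmetric refinable vectors, and the
$n$ new rows give compactly supported wavelets that inherit their symmetry.

Our answer involves two conditions, both of which can be read off from the data.
For $\beta=(\varepsilon_kz^{c_k})_k$ define its \emph{signature} by
\[
\nu_\beta(c):=\sum_{k:\ c_k\equiv c\ (\mathrm{mod}\ 2)}\varepsilon_k,
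\qquad c\in\Z_2^d=\{0,1\}^d,
\]
and put $\nu:=\nu_\beta-\nu_\alpha$. The first condition is
\begin{equation}\tag{A}
\|\nu\|:=\sum_c|\nu(c)|\le n .
\end{equation}
Suppose that (A) holds. Let $\gamma\in\Theta^n$ consist of $|\nu(c)|$ copies of
$\operatorname{sgn}(\nu(c))z^c$ for each $c\in\{0,1\}^d$, and $(n-\|\nu\|)/2$
copies of the pair $(1,-1)$. Lemma~\ref{lem:sig} below gives an explicit
invertible matrix $U$ of type $(\beta,(\alpha,\gamma))$, which we fix. Put
\[
S:=\{\omega\in\Omega:\gamma_1(\omega)=\dots=\gamma_n(\omega)\}.
\]
For $\omega\in S$, let $\delta(\omega)$ be the principal minor of $(PU)(\omega)$
on the indices $j\le r$ with $\alpha_j(\omega)=-\gamma_1(\omega)$. An empty minor
equals $1$, and we shall see that $\delta(\omega)\neq0$. If $S$ is nonempty, it is
a coset $\omega_0\langle\omega_1,\dots,\omega_k\rangle$ with $2^k$ elements. The
second condition is that for every $I\subset\{1,\dots,k\}$ with $|I|\ge2$,
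\begin{equation}\tag{B}
\delta_I:=\prod_{J\subset I}
\delta\Big(\omega_0\prod_{i\in J}\omega_i\Big)^{(-1)^{|I\setminus J|}}
\quad\text{is a $2^{|I|-1}$th power in }\F .
\end{equation}
Condition (B) is void if $|S|\le2$, in particular if $\|\nu\|<n$. It always holds
if $\F$ is algebraically closed.

For $\F=\R$ and $n=d=2$ we need one more invariant. The spaces
\begin{equation}\label{bundle}
\mathcal K_z:=\{x\in\C^{1\times s}:x\wt P^*(z)=0,\ \bar xD_\beta(z)=x\},
\qquad z\in\T^2,
\end{equation}
form a real plane bundle $\mathcal K$. Its pull-back under
$z\mapsto(z_1^2,z_2^2)$ is orientable. We denote the Euler number of this
pull-back, defined up to sign, by $\eu(P,\wt P)$.

The next example shows that three different obstructions occur.

\begin{example}\label{ex:1}
Each row $P$ below has $\alpha=1$ and no zeros in $X$. Hence it has a dual
$\wt P$, which can be symmetrized to have the same type.

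(a) Let $P=[1+z_1,\,1+z_2,\,1+z_1z_2]$. Then $\|\nu\|=4>n$, so (A) fails.

(b) Let $\lambda\in\F\setminus\{0\}$ and
$P=[f,\,\sigma_1,\,\sigma_2,\,\sigma_1+\sigma_2]$, where
\[
f:=1+\tfrac{\lambda-1}{16}(2+z_1+1/z_1)(2+z_2+1/z_2).
\]
Here $\gamma=(-1,-1,-1)$, $S=\Omega$, and $\delta=f|_\Omega$ takes the values
$\lambda,1,1,1$. By Theorem~\ref{thm:main}, a symmetric extension exists exactly
when $\lambda$ is a square in $\F$. For $\lambda=2$ there is one over $\R$ but
none over $\Q$. For $\lambda=-1$ there is one over $\C$ but none over $\R$.

(c) Let $n\le d$ be even and
$P=[z_1+1/z_1,\dots,z_n+1/z_n,\,\sigma_1\cdots\sigma_n]$. Then
$\gamma=(1,\dots,1)$ and $\delta\equiv1$, so (A) and (B) hold. The map
$P:\T^n\to\R^{n+1}\setminus\{0\}$ meets the last positive half-axis at $2^{n-1}$
points, all with the same nonzero Jacobian, so it has nonzero degree. Suppose
there were a real symmetric extension. A new row of $\wt P_e$, multiplied by a
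square root of its row type, would be a real nowhere vanishing vector orthogonal
to $P$ on a finite cover of $\T^n$. There $P$ would be homotopic to $-P$, which
has the opposite degree. So no real symmetric extension exists.
\end{example}

\begin{theorem}\label{thm:main}
Let $P,\wt P$ be $r\times s$ matrices of type $(\alpha,\beta)$ in $d$ variables
with $P\wt P^*=I_r$, and let $n=s-r\ge1$.
\begin{enumerate}
\item[{\rm(i)}] If a symmetric extension exists, then {\rm(A)} and {\rm(B)} hold.
\item[{\rm(ii)}] Conversely, {\rm(A)} and {\rm(B)} imply that a symmetric
extension exists if $n>d$, and also if $n=d$ and $\F$ is algebraically closed.
For $n=1$ one always exists.
\item[{\rm(iii)}] Let $n>d$ and assume {\rm(A)} and {\rm(B)}. Normalize the
exponents in $\alpha,\beta$ to lie in $\{0,1\}^d$, by multiplying rows and
columns by monomials. Then the extension can be chosen so that
\[
\max\{\deg P_e,\deg\wt P_e\}\le C\,(1+\deg P+\deg\wt P),
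\]
and so that, for some invertible constant diagonal matrix $\Lambda$ of size at
most $2^{d+1}$, the matrix $\diag(\Lambda,P_eU)$ is a product of at most $Cs$
elementary matrices of its own type. Here $C$ depends only on $d$ and $r$.
\item[{\rm(iv)}] Let $n=d=2$ and $\F=\R$. A symmetric extension exists if and only
if {\rm(A)} holds and $\eu(P,\wt P)=0$. If $\sum_c\nu(c)\omega^c=0$ for some
$\omega\in\Omega$, then {\rm(A)} alone suffices.
\end{enumerate}
\end{theorem}

An elementary matrix, or lifting step, differs from the identity in one
off-diagonal entry. Theorem~\ref{thm:main} decides every bivariate problem over
$\R$ and $\C$. By Example~\ref{ex:1}(c), the range $n>d$ in (ii) cannot be
enlarged to $n\ge d$ when $d$ is even and $\F\subset\R$.

The earlier multivariate constructions known to us either start from special
filters or allow additional generators. Karakaz'yan, Skopina and Tchobanou
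\cite{KST} treated interpolatory filters. Goh, Lim and Shen \cite{GLS} and
Krivoshein \cite{Kr1,Kr2} obtained symmetric frames and frame-like systems, and
the lack of a general multivariate method is noted in \cite{Kr2}. R{\o}ysland
\cite{Roy} proved an extension theorem with symmetry for continuous symbols. He
asked for sharp conditions on the dimension, multiplicity and determinant in the
compactly supported biorthogonal case. Section~\ref{sec:wav} gives conditions of
this kind for point symmetry. Counterparts of (A) and of the Euler number are
familiar in the theory of fragile topological bands \cite{APY,SB}. In particular,
the pattern of Example~\ref{ex:1}(a) appears in \cite{SB}. We know of no earlier
occurrence of (B). Our proof uses Bass's general position method \cite{Bass},
Brownawell's idea of deriving degree bounds from Skoda's theorem \cite{Br}, and,
for (iv), a step modelled on the subtraction principle for Euler classes
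\cite{BS}.

Section~\ref{sec:proof} contains the auxiliary results, the proof of
Theorem~\ref{thm:main} and an algorithm. Section~\ref{sec:wav} proves existence
and nonexistence theorems for symmetric wavelets. The last section records what
remains open.

\section{Proof of Theorem~\ref{thm:main} and an Algorithm}\label{sec:proof}

We write $Q:=\wt P^*$ and use three simple devices throughout.

\emph{Symmetrization.} For any matrix $V$, the matrix
$\frac12(V(z)+D_\alpha^{-1}V(1/z)D_\beta)$ has type $(\alpha,\beta)$. Thus a
solvable linear equation whose data have compatible types has a solution of the
matching type. If the data lie over $\F$, an $\F$-linear projection $\C\to\F$
turns a complex solution into one over $\F$.

\emph{Blocks.} If $V$ has type $(\alpha,\beta)$ and $\omega\in\Omega$, then by
\eqref{type} the matrix $V(\omega)$ is the direct sum of two blocks
$V^\pm(\omega)$, formed by the rows with $\alpha_j(\omega)=\pm1$ and the columns
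with $\beta_k(\omega)=\pm1$. If $V$ is right invertible, both blocks have full
row rank. For $\omega\in S$, the number $\delta(\omega)$ is the determinant of a
square block of $(PU)(\omega)$, so it is nonzero.

\emph{General position.} Generic parameters are those outside a proper algebraic
subset. They can be taken rational and arbitrarily small. Suppose that a
finite-dimensional affine family of sections of a rank $n$ bundle attains every
value at each point of a variety $Y$. Then a generic member has no zeros if
$\dim Y<n$. It has finitely many zeros, all simple, if $Y$ is smooth of dimension
$n$.

The first lemma identifies the types that are related by an invertible matrix.

\begin{lemma}\label{lem:sig}
Let $\beta,\beta'\in\Theta^s$. An invertible matrix $U$ of type $(\beta,\beta')$
exists if and only if $\nu_\beta=\nu_{\beta'}$. It can be chosen over $\Q$, with
$\deg U^{\pm1}\le1$ if all exponents lie in $\{0,1\}^d$.
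\end{lemma}

\begin{proof}
If $U$ exists, its blocks are square, so
$\sum_k\beta_k(\omega)=\sum_k\beta'_k(\omega)$ on $\Omega$. Since
$\sum_k\beta_k(\omega)=\sum_c\nu_\beta(c)\omega^c$, the signatures agree.

Conversely, diagonal monomial matrices reduce the exponents modulo $2$. If the
signatures agree, the two lists then coincide up to order, except for equally
many pairs of the forms $(\theta,-\theta)$ and $(\theta',-\theta')$. With
$u:=\theta'/\theta$, the matrix
\[
\frac12\begin{bmatrix}1+u&1-u\\1-u&1+u\end{bmatrix}
\]
has type $((\theta,-\theta),(\theta',-\theta'))$. Replacing $u$ by $1/u$ gives its
inverse. \eop
\end{proof}

The next lemma explains (B). Let $\mathcal L$ be the group of functions
\begin{equation}\label{L}
\Omega\ni\omega\longmapsto\prod_{\theta:\ \theta(\omega)=1}\lambda_\theta,
\qquad\lambda_\theta\in\F^\times,
\end{equation}
where $\theta$ runs over the $2^{d+1}$ elements $\pm z^c$, $c\in\{0,1\}^d$.

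\begin{lemma}\label{lem:det}
{\rm(1)} If $V$ is invertible of type $(\beta,\beta)$, then the function
$\omega\mapsto\det V^+(\omega)$ belongs to $\mathcal L$.

{\rm(2)} Condition {\rm(B)} holds if and only if $\delta$ is the restriction to
$S$ of an element of $\mathcal L$.
\end{lemma}

\begin{proof}
(1) For a finite group $G$ acting on a smooth quasi-projective $\F$-variety $Y$,
let $K_i^G(Y)$ be the $K$-groups of equivariant vector bundles. We use two
results of Thomason \cite[Theorems 2.7, 3.1, 5.7]{Th}. For a smooth closed
invariant $Z\subset Y$, the sequence
\[
K_1^G(Y)\to K_1^G(Y\setminus Z)\to K_0^G(Z)\to K_0^G(Y)
\]
is exact. For an equivariant bundle $E$ of rank two on $Y$,
\[
K_1^G(\mathbb P(E))=K_1^G(Y)\oplus[\mathcal O(1)]\,K_1^G(Y).
\]

Let $G=\Z_2$ act on $X_d:=\operatorname{Spec}R$ by $z\mapsto1/z$. Let $L_\theta$
be the module $R$ with the involution $p\mapsto\theta(z)p(1/z)$. We claim that
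$K_1^G(X_d)$ is generated by the scalar automorphisms $\lambda\in\F^\times$ of
the bundles $L_\theta$. For $d=0$ this holds because $\F[G]=\F\times\F$.

For $d\ge1$ take $Y=X_{d-1}\times\mathbb P^1$ and $Z=X_{d-1}\times\{0,\infty\}$,
so that $Y\setminus Z=X_d$. Since $G$ interchanges the two components of $Z$, we
have $K_0^G(Z)=K_0(X_{d-1})=\Z$. The image of the generator in $K_0^G(Y)$ has
degree $2$ on the generic fibre $\mathbb P^1$, so it has infinite order. Hence
$K_1^G(Y)\to K_1^G(X_d)$ is onto. Moreover, $Y$ is the projective bundle of the
regular representation over $X_{d-1}$, and $\mathcal O(1)$ restricts to
$L_{z_d}$. Since $L_\theta\otimes L_{\theta'}=L_{\theta\theta'}$, the claim
follows by induction.

Taking the invariant part of the fibre at $\omega$ is an exact functor. These
functors induce a homomorphism $K_1^G(X_d)\to(\F^\times)^\Omega$, which maps the
generators into $\mathcal L$. By \eqref{type}, $x\mapsto xV$ is an automorphism of
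$\bigoplus_kL_{\beta_k}$, and its class is mapped to $\det V^+$.

(2) Identify a nonempty $S$ with $\{0,1\}^k$ by
$x\mapsto\omega_0\prod_i\omega_i^{x_i}$, and put $x^I:=\prod_{i\in I}x_i$. On $S$,
the indicator functions of the sets $\{\theta=1\}$ generate the same additive
group as the constant $1$ and the functions
\[
\Big(\sum_{i\in J}x_i\bmod2\Big)=\sum_{\emptyset\ne I\subset J}(-2)^{|I|-1}x^I,
\qquad J\subset\{1,\dots,k\}.
\]
By triangularity, this group has the basis consisting of $1$ and the
$2^{|I|-1}x^I$ with $I\ne\emptyset$. By M\"obius inversion,
$\delta=\prod_I\delta_I^{\,x^I}$, where $I$ runs over all subsets, and such a
representation is unique. This proves (2). \eop
\end{proof}

We next extend a single row.

\begin{lemma}\label{lem:row}
Let $\beta=(1,\gamma_1,\dots,\gamma_n)$. Let $p=[p_0,\dots,p_n]$ have type
$(1,\beta)$, and let $q$ be a column with $pq=1$. Suppose that $p_0=1$ on
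\[
\Omega_0:=\{\omega\in\Omega:\gamma_1(\omega)=\dots=\gamma_n(\omega)=-1\}.
\]
\begin{enumerate}
\item[{\rm(1)}] If $n>d$, then $pV=[1,0,\dots,0]$ for a product $V$ of at most
$3n$ elementary matrices of type $(\beta,\beta)$. If $N\ge1$ bounds the degrees of
$p$, $q$ and $\beta$, we can arrange $\deg V^{\pm1}\le CN$, with $C$ depending only
on $d$.
\item[{\rm(2)}] If $n=d$ and $\F$ is algebraically closed, then $p$ is the first
row of an invertible matrix of type $(\beta,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All entries of the vector
\[
u_k:=\big(1+\gamma_k,\ (1-\gamma_k)\sigma_1,\dots,(1-\gamma_k)\sigma_d\big)
\]
have symmetry $\gamma_k$. For generic $\lambda_1,\dots,\lambda_n\in\Q^{d+1}$,
replace $p_k$ by
\begin{equation}\label{fk}
f_k:=p_k+(\lambda_k\cdot u_k)\,p_0,\qquad k=1,\dots,n.
\end{equation}
This takes $n$ elementary operations. Put $f:=(f_1,\dots,f_n)$.

Let $\omega\in\Omega\setminus\Omega_0$. Then some $u_k(\omega)\neq0$, and
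$p(\omega)\ne0$, so generically $f(\omega)\ne0$. Let $\omega\in\Omega_0$. Then
$f(\omega)=0$ by symmetry and $p_0(\omega)=1$. The differentials of the entries of
each $u_k$ span the cotangent space at $\omega$. As $n\ge d$, the $df_k(\omega)$
generically span it too, so the $f_k$ generate the maximal ideal of the local
ring. Therefore
\begin{equation}\label{local}
1-p_0\in(f_1,\dots,f_n)\quad\text{locally at every point of }\Omega.
\end{equation}

(1) Let $\rho:=\sum_i(|z_i|^2+|z_i|^{-2})$. Write $A\lesssim B$ if
$A\le c\rho^{CN}B$ on $X$, where $c$ is any constant and $C$ depends only on $d$.
We claim that $\sigma:=(\sigma_1,\dots,\sigma_d)$ satisfies
\begin{equation}\label{loj}
|\sigma|\lesssim|f|.
\end{equation}
If $p_0=0$, this follows from $pq=1$. Otherwise consider the rational map
\[
z\longmapsto\big([p_k(z):p_0(z)u_k(z)]\big)_{k=1}^n\in(\mathbb P^{d+1})^n .
\]
The Zariski closure of its image has dimension at most $d<n$. So the $n$ generic
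hyperplanes given by the vectors $(1,\lambda_k)$, one in each factor, have no
common point on it. By compactness there is $c>0$ with
\[
|f(z)|\ge c\,|p_0(z)|\min_k|u_k(z)|,\qquad z\in X.
\]
The identity $2\sigma_i=(1+\gamma_k)\sigma_i+(1-\gamma_k)\sigma_i$ gives
$|\sigma|\lesssim|u_k|$. Hence $|\sigma||p_0|\lesssim|f|$, and then
$|\sigma||p|\lesssim|f|$ by \eqref{fk}. Since $1\le|p||q|\lesssim|p|$, we obtain
\eqref{loj}.

In particular, $f$ has no zeros outside $\Omega$. With \eqref{local}, this shows
that $1-p_0=\sum_kf_kg_k'$ for some Laurent polynomials $g_k'$. Modulo the ideal
$(\sigma_1^{d+2},\dots,\sigma_d^{d+2})$, each $g'_k$ is congruent to some $g_k''$
of degree at most $d+2$. The remainder $w:=1-p_0-\sum_kf_kg_k''$ has degree at most
$CN$ and vanishes to order $d+2$ on $\Omega$. As $|\sigma|$ is bounded below
outside any neighbourhood of $\Omega$,
\[
|w|\lesssim|\sigma|^{d+2}\lesssim|f|^{d+2}.
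\]

We now use the following case of Skoda's theorem \cite[Th\'eor\`eme 1]{Sk}. On a
pseudoconvex domain in $\C^d$, let $\psi$ be plurisubharmonic and let
$w,f_1,\dots,f_n$ be holomorphic, with $n>d$. If
$\int|w|^2|f|^{-2d-4}e^{-\psi}<\infty$, then $w=\sum_kf_kh_k$ with $h_k$
holomorphic and $\int|h|^2|f|^{-2d-2}e^{-\psi}<\infty$.

Apply this on $X$ with $\psi=CN\log\rho$ and $C$ large. Since $|f|\lesssim1$, we
get $\int_X|h|^2\rho^{-L}<\infty$ for some $L\le C'N$, with $C'$ depending only on
$d$. The weight is radial in each variable. So every monomial in the Laurent
series of $h_k$ is itself square integrable against it, and therefore has degree
at most $L+1$. After projecting to $\F$ and symmetrizing, we have
\begin{equation}\label{bezout}
1-p_0=\sum_kf_kg_k,\qquad g_k\text{ of symmetry }1/\gamma_k,\quad\deg g_k\le CN.
\end{equation}
Now $n$ elementary operations change $[p_0,f]$ into $[1,f]$, and $n$ more change
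it into $[1,0,\dots,0]$. Each of the three groups of operations is a block
unitriangular matrix which, like its inverse, has degree at most $CN$.

(2) Let $A\subset R$ be the ring of Laurent polynomials of symmetry $1$. Choose
nonzero $b_k$ of symmetry $\gamma_k$ and put $t:=\prod_kb_k(z)b_k(1/z)\in A$. At a
point $z\notin\Omega$, either $p_0(z)=0$ and $f(z)\neq0$, or $f(z)$ takes all
values as the $\lambda_k$ vary. So generically $f$ has no zeros on
$\{t=0\}\setminus\Omega$, which has dimension less than $n$. With \eqref{local},
this gives
\[
1-p_0=\sum_kf_kg_k+t^2g_0,
\]
with $g_0\in A$ and $g_k$ of symmetry $1/\gamma_k$. Elementary operations first
replace $p_0$ by $1-t^2g_0$, and then $f_k$ by $t^2g_0f_k$. We may therefore assume
that
\[
p=aD,\qquad D:=\diag(1,b_1,\dots,b_d),
\]
where $a$ is a row over $A$ congruent to $e_1=[1,0,\dots,0]$ modulo $tA$.
Symmetrizing a right inverse of $a$ shows that $a$ is unimodular over $A$.

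Suslin's theorem \cite{Su} states that, over a finitely generated commutative
algebra of dimension $d$ over an algebraically closed field, every unimodular row
of length $d+1$ is the first row of an invertible matrix. Apply it to the algebra
\[
\{(x,y)\in A\times A:x-y\in tA\}
\]
and the row $(a,e_1)$. This row is unimodular because it is so over the integral
extension $A\times A$. We obtain $G_1,G_2\in GL_{d+1}(A)$, congruent modulo $t$,
with first rows $a$ and $e_1$. Then $G:=G_2^{-1}G_1$ has first row $a$ and is
congruent to the identity modulo $t$. Each $b_k$ divides $t$, so $D^{-1}GD$ has
entries in $R$. It is invertible, of type $(\beta,\beta)$, and its first row is
$p$. \eop
\end{proof}

The last two lemmas concern the case $\F=\R$, $n=d=2$. Let
$\mathcal N:=\{x\in R^{1\times s}:xQ=0\}$. Right multiplication by $I_s-QP$ is a
projection onto $\mathcal N$ that preserves types.

\begin{lemma}\label{lem:top}
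Let $\F=\R$ and $n=d=2$, and let $\nu=\nu_{(1,\theta)}$ for some
$\theta\in\Theta$. Suppose that $\eu(P,\wt P)=0$, or that $\theta=-1$ at some point
of $\Omega$. Then some $x\in\mathcal N$ of type $(1,\beta)$ has no zeros on $\T^2$.
\end{lemma}

\begin{proof}
Conjugation $x\mapsto\bar x$ is an involution of $\mathcal K$ covering
$z\mapsto1/z$. On $\mathcal K_\omega$, $\omega\in\Omega$, it acts as
$D_\beta(\omega)$. Its trace there is
$\sum_k\beta_k(\omega)-\sum_j\alpha_j(\omega)=1+\theta(\omega)$, so its eigenvalues
are $1$ and $\theta(\omega)$.

Choose $\omega'\in\Omega$, with $\theta(\omega')=-1$ if possible, and remove a small
invariant disc about $\omega'$. The rest of $\T^2$ retracts equivariantly onto a
graph through the other three points of $\Omega$. Choose nonzero invariant vectors
at these points and join them along the edges. This yields an equivariant nowhere
vanishing section outside the disc.

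In an equivariant trivialization over the disc, its boundary value is a map $g$
from the unit circle to $\C\setminus\{0\}$. If $\theta(\omega')=-1$, then
$g(-\zeta)=\overline{g(\zeta)}$, so $g$ has winding number zero. Otherwise
$\theta=1$ on $\Omega$ and $g(-\zeta)=g(\zeta)$. In this case the exponent of
$\prod_k\beta_k/\prod_j\alpha_j$ is even. Modulo $2$, this exponent is the first
Stiefel--Whitney class of $\mathcal K$, so $\mathcal K$ is orientable. The winding
number of $g$ is then $\pm\frac14\eu(P,\wt P)=0$.

In both cases $g=\pm e^h$, where $h$ is continuous and satisfies the same relation
as $g$. So $\pm e^{|\zeta|h(\zeta/|\zeta|)}$ extends the section over the disc. An
equivariant section has real Fourier coefficients. Approximate it uniformly by real
Laurent polynomials, symmetrize, and project onto $\mathcal N$. \eop
\end{proof}

It remains to remove the zeros that lie off the torus.

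\begin{lemma}\label{lem:zeros}
Let $\F=\R$ and $n=d=2$. If some $x\in\mathcal N$ of type $(1,\beta)$ has no zeros
on $\T^2$, then some such $x$ has no zeros in $X$.
\end{lemma}

\begin{proof}
By interpolation, complex linear combinations of rows in $\mathcal N$ of type
$(1,\beta)$ and bounded degree take arbitrary values in the left kernel of $Q$ at
any two points $\zeta,\zeta'\notin\Omega$ with $\zeta'\ne\zeta^{\pm1}$. The pairs of
such points with $\zeta_1=\zeta_1'$ form a set of dimension $3<4$, and the curves
$z_1=\pm1$ have dimension $1<2$. After a small generic perturbation, the zero set
$Z$ of $x$ is therefore finite and disjoint from $\T^2$, all zeros are simple, and
$z_1$ is injective on $Z$. The set $Z$ is invariant under inversion and
conjugation. If $\zeta\in Z$ had $|\zeta_1|=1$, injectivity would give
$\zeta=1/\bar\zeta\in\T^2$. So $|\zeta_1|\ne1$. Likewise, $\zeta$ is real whenever
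$\zeta_1$ is.

Fix $\zeta\in Z$ and put $O:=\{\zeta,\bar\zeta,1/\zeta,1/\bar\zeta\}$. We construct
a row whose zeros are simple and form the set $Z\setminus O$. Repeating the
construction proves the lemma.

For rows $y,y'$ let $[y,y']$ be the determinant of the matrix obtained by appending
$y,y'$ to $P$. If $y,y'$ have types $(\theta,\beta)$ and $(\theta',\beta)$, then
$[y,y']$ has symmetry $\theta_0/(\theta\theta')$, where
$\theta_0:=\prod_k\beta_k/\prod_j\alpha_j$.

Let $t(z_1):=\prod_a(z_1+1/z_1-a)$, where $a$ runs over the distinct values of
$z_1+1/z_1$ on $O$. It is real and has simple roots. Each of the lines forming
$\{t=0\}$ contains exactly one point of $Z$, and that point lies in $O$. Put
\[
\lambda:=[\partial_1x,\partial_2x](\zeta)/t'(\zeta_1).
\]
This number is nonzero because the zero is simple, and it is real if $\zeta$ is.
Choose a real $u_0$ that equals $\lambda(z_2-\zeta_2)$ on the line $z_1=\zeta_1$ and
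vanishes on the line $z_1=1/\zeta_1$. Then $u:=u_0+\theta_0u_0(1/z)$ has symmetry
$\theta_0$. On each line of $\{t=0\}$ it has a single simple zero, at the point of
$O$. Hence $u$ divides $x$ modulo $t$, and
\[
x=tx_1+ux_2
\]
with $x_1,x_2\in\mathcal N$ of types $(1,\beta)$ and $(\theta_0,\beta)$. The
polynomial $\Delta:=[x_1,x_2]$ has symmetry $1$. Differentiation gives
$[\partial_1x,\partial_2x](\zeta)=t'(\zeta_1)\lambda\Delta(\zeta)$, so $\Delta=1$ on
$O$.

Consequently $u$ divides $\Delta-1$ modulo $t$. Also, $x_2$ has no zeros on
$\{t=0\}$, since $\Delta\ne0$ on $O$ and $x\ne0$ elsewhere on these lines. So there is
$y\in\mathcal N$ of type $(\theta_0,\beta)$ with $u[y,x_2]\equiv\Delta-1\pmod t$.
Replace $(x_1,x_2)$ by $(x_1-uy,\,x_2+ty)$. This leaves $x$ unchanged and achieves
$\Delta\equiv1\pmod t$. Now define
\[
x':=x_1+\frac{1-\Delta}{t}\,u\,x_2\in\mathcal N,
\]
a row of type $(1,\beta)$. On $\{t=0\}$ we have $[x',x_2]=\Delta=1$, so $x'$ has no
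zeros there. Where $t\ne0$,
\[
tx'=x-\frac ut\,[x,x_2]\,x_2 .
\]
The linear map $y\mapsto y-(u/t)[y,x_2]x_2$ is invertible, because $[x_2,x_2]=0$. So
on this set $x'$ has the same zeros as $x$, and they remain simple. \eop
\end{proof}

\medskip\noindent\textsc{Proof of Theorem~\ref{thm:main}.}
We first observe that it suffices to find an invertible matrix
$\left[\begin{smallmatrix}P\\H\end{smallmatrix}\right]$ of some type
$((\alpha,\gamma'),\beta)$. Indeed, put
\begin{equation}\label{final}
P_e:=\begin{bmatrix}I_r&0\\-HQ&I_n\end{bmatrix}\begin{bmatrix}P\\H\end{bmatrix},
\qquad\wt P_e:=(P_e^{-1})^*.
\end{equation}
Then $P_eQ=\left[\begin{smallmatrix}I_r\\0\end{smallmatrix}\right]$, so the first
$r$ rows of $\wt P_e$ are $\wt P$.

(i) Let $P_e$ have type $((\alpha,\gamma'),\beta)$. By Lemma~\ref{lem:sig},
$\nu=\nu_{\gamma'}$, which gives (A). Multiply the last $n$ rows of $P_eU$ by an
invertible matrix of type $(\gamma,\gamma')$. The result $V$ is invertible of type
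$((\alpha,\gamma),(\alpha,\gamma))$, and its first rows are $PU$. After all types are
multiplied by $-\gamma_1$, we have $\det V^+=\delta$ on $S$. Lemma~\ref{lem:det} gives
(B).

(ii) and (iii). If $n=1$, the maximal minors of $P$ generate $R$, by the
Cauchy--Binet formula. So $\det\left[\begin{smallmatrix}P\\H\end{smallmatrix}\right]=1$
for some row $H$, which we symmetrize to type $(\prod_k\beta_k/\prod_j\alpha_j,\beta)$.

In the other cases, replace $(P,Q)$ by $(PU,U^{-1}Q)$, so that $\beta=(\alpha,\gamma)$.
By Lemma~\ref{lem:det}, $\delta$ has the form \eqref{L}. Put
$\Lambda:=\diag(\lambda_\theta^{-1})_\theta$ and replace $P,Q$ by $\diag(\Lambda,P)$,
$\diag(\Lambda^{-1},Q)$. Give the new row and column with index $\theta$ the type
$-\gamma_1\theta$, with its exponent reduced modulo $2$. This does not change $\gamma$
or $S$, and it makes $\delta\equiv1$. Let $r'$ be the new number of rows.

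Elementary matrices of type $(\beta,\beta)$ have determinant $1$ on each block, so
right multiplication by them preserves $\delta\equiv1$. Suppose such operations have
brought the matrix to the form
\[
\begin{bmatrix}L&0\\ *&P_j\end{bmatrix},
\]
where $L$ is unit lower triangular of size $j-1$. Let $p$ be the first row of $P_j$.
The $j$th column of the transformed $Q$ begins with $j-1$ zeros, so it provides a
right inverse of $p$. After division of all types by $\alpha_j$, the set $\Omega_0$ of
Lemma~\ref{lem:row} consists of the $\omega$ with $\beta_k(\omega)=-\alpha_j(\omega)$
for all $k>j$. Such an $\omega$ lies in $S$. The minor $\delta(\omega)$ then involves the
index $j$ and no larger index, so $p_0(\omega)=\delta(\omega)=1$.

The row $p$ has $n+r'-j$ entries after $p_0$. If this number exceeds $d$,
Lemma~\ref{lem:row}(1) carries out step $j$. The only other possibility is $n=d$ and
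$j=r'$. Then Lemma~\ref{lem:row}(2) completes $P_j=p$, and hence the whole matrix. If
$n>d$, we arrive at $[L,0]$ after multiplication by a product $V$ of elementary
matrices, and $\diag(L,I_n)V^{-1}$ is a completion.

Now apply \eqref{final}. The new rows annihilate $\diag(\Lambda^{-1},Q)$, so they vanish
in the added columns. In terms of the original data, the completed matrix is therefore
$\diag(\Lambda,P_eU)$, where $P_e$ gives a symmetric extension of $(P,\wt P)$. For $n>d$
there are $r'\le r+2^{d+1}$ steps. Each uses at most $3(s+2^{d+1})$ elementary matrices
and multiplies the degree bound by a constant depending only on $d$. The matrix $L$ and
the first factor in \eqref{final} require at most $r'(r'+n)$ further elementary matrices.
This proves (iii).

(iv) Suppose an extension exists. Then (A) holds by (i). If $x$ is a new row of $P_e$ of
type $(\theta,\beta)$, then $\sqrt\theta\,x$ is a section of the pull-back of
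$\mathcal K$. The two new rows trivialize this pull-back, so $\eu(P,\wt P)=0$.

Conversely, assume (A) and divide $\alpha,\beta$ by $\gamma_1$. Up to isomorphism this
does not change the pull-back of $\mathcal K$. It makes $\nu=\nu_{(1,\theta)}$ with
$\theta=\gamma_2/\gamma_1$, and $\theta(\omega)=-1$ exactly when
$\sum_c\nu(c)\omega^c=0$. Under either hypothesis in (iv), Lemmas~\ref{lem:top}
and~\ref{lem:zeros} give $x\in\mathcal N$ of type $(1,\beta)$ without zeros in $X$. Then
$\left[\begin{smallmatrix}P\\x\end{smallmatrix}\right]$ has full rank everywhere, so it
is right invertible. The case $n=1$ supplies the last row. \eop

\medskip
For $n>d$ the proof amounts to the following procedure.

\medskip\noindent\textbf{Algorithm 1} (multivariate matrix extension with symmetry).
\begin{enumerate}
\item[(a)] \textbf{Input}: $P,\wt P$ as in Theorem~\ref{thm:main}, with $s-r>d$.
\item[(b)] \textbf{Test}: If (A) or (B) fails, stop. There is no symmetric extension.
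\item[(c)] \textbf{Initialization}: Pass to $\diag(\Lambda,PU)$, so that $\delta\equiv1$.
\item[(d)] \textbf{Row reduction}: For each row in turn, form \eqref{fk} with generic
parameters. Solve the linear system \eqref{bezout} for the coefficients of the $g_k$, and
apply the three groups of lifting steps.
\item[(e)] \textbf{Output}: Form $\diag(L,I_n)V^{-1}$, apply \eqref{final}, delete the
border and undo $U$.
\end{enumerate}

\section{Application to Multivariate Biorthogonal Multiwavelets with Symmetry}
\label{sec:wav}

We now translate Theorem~\ref{thm:main} into statements about filter banks. Polyphase
matrices have special types, and for most dilations (A) and (B) turn out to hold
automatically.

Let $M$ be a dilation matrix, that is, a $d\times d$ integer matrix whose eigenvalues
exceed $1$ in modulus. Put $m:=|\det M|$, and let $\Gamma$ be a set of representatives of
$\Z^d/M\Z^d$. A filter is a finitely supported matrix sequence on $\Z^d$ over $\F$. Its
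polyphase matrix is
\[
P_a:=\Big[\sum_ka(\kappa+Mk)z^k\Big]_{\kappa\in\Gamma}.
\]
Two $r\times r$ filters $a,\wt a$ form a \emph{symmetric biorthogonal pair} if
$mP_aP_{\wt a}^*=I_r$ and both satisfy
\begin{equation}\label{filtersym}
a_{jl}(Mc_j-c_l-k)=\varepsilon_j\varepsilon_l\,a_{jl}(k),\qquad k\in\Z^d,
\end{equation}
for signs $\varepsilon_j$ and points $c_j\in\R^d$ with all $Mc_j-c_l\in\Z^d$. This is the
filter form of the symmetry $\phi_j(c_j-\cdot)=\varepsilon_j\phi_j$ of a refinable vector
$\phi=m\sum_ka(k)\phi(M\cdot-k)$.

\emph{Symmetric high-pass filters} for this pair are $(m-1)r\times r$ filters $b,\wt b$
with the perfect reconstruction property
\begin{equation}\label{PR}
m\begin{bmatrix}P_a\\P_b\end{bmatrix}
\begin{bmatrix}P_{\wt a}\\P_{\wt b}\end{bmatrix}^*=I_{mr},
\end{equation}
both of which satisfy \eqref{filtersym} with the row data $(c_j,\varepsilon_j)$ replaced by
some $(c_j',\varepsilon_j')$, where $c_j'\in c_1+\Z^d$. The multiwavelet
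$\psi:=m\sum_kb(k)\phi(M\cdot-k)$ then satisfies $\psi_j(c_j'-\cdot)=\varepsilon_j'\psi_j$,
and so does its dual.

Put $x_j:=c_j-c_1\in\Z^d$, $v:=Mc_1-c_1\in\Z^d$ and $\alpha_j:=\varepsilon_jz^{-x_j}$. The
next lemma adapts the symmetrization of \cite[Lemma 3]{Zhuang} and computes the signature.

\begin{lemma}\label{lem:poly}
There are an invertible rational matrix $W$ and $\beta\in\Theta^{mr}$ such that $P:=P_aW$
and $\wt P:=mP_{\wt a}(W^{-1})^*$ have type $(\alpha,\beta)$. Symmetric high-pass filters
exist if and only if $(P,\wt P)$ has a symmetric extension. Moreover, $n=(m-1)r$ and
\begin{equation}\label{nu}
\nu(y)=\nu_\alpha(My+v)-\nu_\alpha(y),\qquad y\in\Z_2^d.
\end{equation}
\end{lemma}

\begin{proof}
For a column index $(l,\kappa)$, define $\kappa'\in\Gamma$ and $y\in\Z^d$ by
$\kappa+\kappa'+x_l-v=My$. Then \eqref{filtersym} is equivalent to
\[
[P_a]_{j,(l,\kappa)}(z)=\alpha_j^{-1}\varepsilon_lz^{-y}\,[P_a]_{j,(l,\kappa')}(1/z).
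\]
If $\kappa'=\kappa$, keep the column. It has type $\varepsilon_lz^{-y}$. Otherwise replace
the two columns by their sum and difference, which have types $\pm\varepsilon_lz^{-y}$. This
defines $W$ and $\beta$, and $(W^{-1})^*$ differs from $W$ only by a scaling of columns. The
same computation identifies rows of type $(\varepsilon z^{-x},\beta)$ with symmetric row
filters having the data $(c_1+x,\varepsilon)$.

Paired columns contribute nothing to $\nu_\beta$. For each $l$, the map
$\kappa\mapsto y\bmod2$ is a bijection from $\{\kappa:\kappa'=\kappa\}$ onto
$\{y\in\Z_2^d:My+v\equiv x_l\}$. This gives \eqref{nu}. \eop
\end{proof}

Let $\ell$ be the number of elements in the kernel of $M$ on $\Z_2^d$. Since
$\ell=|\Z^d/(M\Z^d+2\Z^d)|$, it divides $m$ and has the same parity as $m$.

\begin{theorem}\label{thm:wav}
Every symmetric biorthogonal pair over $\F$ has symmetric high-pass filters over $\F$ in each
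of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $(m-1)r>d$ and $m>\ell+2$ (the latter holds whenever $m\ge5$ is not a power
of $2$);
\item[{\rm(b)}] $M=\mu I_d$, with $d$, $r$ and the symmetry centres arbitrary;
\item[{\rm(c)}] $r=1$ and $m\ge d+2$, or $r=1$, $m=d+1$ and $\F$ is algebraically closed;
\item[{\rm(d)}] $d=2$, $\F=\R$ or $\C$, and either $r=1$ or $m\ge3$.
\end{enumerate}
When $(m-1)r>d$, the support bound and the factorization of Theorem~\ref{thm:main}{\rm(iii)}
apply.
\end{theorem}

\begin{proof}
Let $d=1$. The blocks of $P(\pm1)$ have full row rank, so $|\nu(0)\pm\nu(1)|\le n$. This is
(A), and (B) is void. We thus recover the existence theorem of \cite{Zhuang}. From now on let
$d\ge2$. By \eqref{nu},
\begin{equation}\label{nubound}
\|\nu\|\le(\ell+1)r .
\end{equation}

(a) Here $\|\nu\|<n$, so (A) holds and (B) is void.

(b) We have $n\ge2^d-1>d$. If $|\mu|\ge3$, then $m>2^d+2$ and (a) applies. Otherwise
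$M\equiv0\pmod2$ and $m=2^d$. Then
\[
\|\nu\|=\sum_{y\ne v}|\nu_\alpha(v)-\nu_\alpha(y)|
\le(m-1)|\nu_\alpha(v)|+\sum_{y\ne v}|\nu_\alpha(y)|\le(m-1)r,
\]
so (A) holds. Equality forces $|\nu_\alpha(v)|=r$. In that case $\gamma$ contains
$\varepsilon z^y$ for one sign $\varepsilon$ and every $y\ne v$. A character of $\Z_2^d$ that
is constant on $2^d-1$ points is trivial. So $|S|\le1$, and (B) is void.

(c) We verify (A) and (B) for $r=1$ and $m\ge d+1\ge3$. We may take $\alpha=1$. Then
$\nu=\mathbf 1_Y-\mathbf 1_{\{0\}}$, where $Y:=\{y\in\Z_2^d:My+v\equiv0\}$ is empty or has
$\ell$ elements. If $Y$ is empty, then $\|\nu\|=1<n$.

If $0\in Y$, then $\|\nu\|=\ell-1\le n$. In case of equality, $Y$ is a group of order at least
$4$ and $\gamma=(z^y)_{y\in Y\setminus\{0\}}$. Every $\omega\in S$ then has $\omega^y=1$ on
$Y$, so $\delta(\omega)$ is an empty minor and (B) holds.

If $0\notin Y\ne\emptyset$, some $\omega\in\Omega$ has $\omega^y=-1$ on $Y$. If $\ell=m$, this
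would force $P(\omega)=0$. Hence $\ell\le m-2$ and $\|\nu\|=\ell+1\le n$. Equality means
$m=\ell+2$, so $\ell\in\{1,2\}$. Then $\gamma=(-1,(z^y)_{y\in Y})$ and $|S|=2^{d-\ell}\le2$,
because $d\le m-1$. So (B) is void.

(d) If $r=1$ and $m=2$, then $n=1$. Let $m\ge3$. If $\ell=m$, then $m=4$ and
$M\equiv0\pmod2$, and the argument in (b) applies. Otherwise $\ell\le m-2$, and
\eqref{nubound} gives (A). Condition (B) is void unless $S=\Omega$. In that case $\nu$ would be
concentrated at one point $y$, with $n=|\nu(y)|\le2r$, so $m=3$. But for $m=3$ the map
$y\mapsto My+v$ permutes $\Z_2^2$, and hence $\sum_y\nu(y)=0$. Thus (B) is void. We have $n>2$
except when $m=3$ and $r=1$. That case follows from Theorem~\ref{thm:main}(ii) over $\C$, and
from Theorem~\ref{thm:main}(iv) with $\omega=(1,1)$ over $\R$. \eop
\end{proof}

\begin{example}
The exception in (d) cannot be dropped for filters. Take the quincunx matrix
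$M=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$, $\Gamma=\{(0,0),(1,0)\}$,
$r=2$, $c_j=0$ and $\varepsilon_j=1$. Then $\beta=(1,1,\theta,\theta)$ with
$\theta=1/(z_1z_2)$. With $f$ as in Example~\ref{ex:1}(b), the matrix
\[
P_a=\begin{bmatrix}f(z_1,-z_2)&0&1+\theta&(1-\theta)\sigma_1\\0&1&0&0\end{bmatrix}
\]
is right invertible, $S=\Omega$, and $\delta$ takes the values $\lambda,1,1,1$. For
$\lambda<0$ there are no real symmetric high-pass filters.
\end{example}

Finally, we show that the bound $m\ge d+2$ in (c) is sharp for real filters when $4\mid d$,
even among filters that generate biorthogonal refinable functions in $L_2(\R^d)$.

\begin{theorem}\label{thm:no}
Let $4\mid d$, and let $M$ be any dilation matrix with $m=d+1$. There is a biorthogonal pair of
real even scalar filters $a,\wt a$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] Their refinable functions are real, even, compactly supported elements of
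$L_2(\R^d)$ with biorthogonal integer shifts.
\item[{\rm(2)}] If $b,\wt b$ satisfy \eqref{PR}, then no component of $b$ is both real and
symmetric or antisymmetric about a point.
\end{enumerate}
\end{theorem}

For these filters, complex symmetric wavelets exist by Theorem~\ref{thm:wav}(c), and real
wavelets without symmetry exist by \cite{Swan}.

\begin{proof}
We construct a smooth symbol of nonzero degree whose transition operator contracts, in the
spirit of \cite{CD}, and then approximate it by trigonometric polynomials.

\emph{Step 1: real polyphase vectors.} Let $A:=M^T$ act on $T:=\R^d/\Z^d$, with kernel $K$. As
$m$ is odd, we can take $\Gamma=\{0,\pm\kappa_1,\dots,\pm\kappa_{d/2}\}$. Put
\[
E(\xi):=m^{-1/2}\Big(1,\ \big(\sqrt2\cos2\pi\kappa_j\!\cdot\!\xi,\
\sqrt2\sin2\pi\kappa_j\!\cdot\!\xi\big)_{j=1}^{d/2}\Big).
\]
The vectors $E(\xi+\tau)$, $\tau\in K$, form an orthonormal basis of $\R^m$. Moreover,
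$E(-\xi)=JE(\xi)$ with $J=\diag(1,1,-1,\dots,1,-1)$, and $\det J=1$ because $4\mid d$.

Call a smooth map $p:T\to\R^m$ \emph{admissible} if $p(-\xi)=Jp(\xi)$ and $p(0)=E(0)$. Its
symbol $a_p(\xi):=E(\xi)\cdot p(A\xi)$ is real and even, equals $1$ at $0$, and vanishes on
$K\setminus\{0\}$. For admissible $p,q$,
\begin{equation}\label{pq}
\sum_{\tau\in K}a_p(\xi+\tau)a_q(\xi+\tau)=(p\cdot q)(A\xi).
\end{equation}
Define the transition operator
$\mathcal T_pf(\xi):=\sum_{A\eta=\xi}(E(\eta)\cdot p(\xi))^2f(\eta)$.

Let $g(\xi):=\prod_{\tau\in K\setminus\{0\}}\sum_i\sin^2\pi(\xi_i-\tau_i)$, and let $p^0(A\xi)$ be
the unit vector in the direction of $\sum_{\tau\in K}g(\xi+\tau)E(\xi+\tau)$. Then $p^0$ is
admissible, its first coordinate is positive, and $a_{p^0}>0$ outside $K\setminus\{0\}$.

\emph{Step 2: a model of nonzero degree.} Let $\|\xi\|$ be the distance from $\xi$ to $0$ in $T$,
for a norm in which $A^{-1}$ is a strict contraction. Choose $\xi_0$ such that the points
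$\pm A^j\xi_0$, $j\ge0$, are all distinct. For $0<\epsilon<\|\xi_0\|$ put
$h(\xi):=\min\{\|\xi\|,\epsilon\}$ and $B:=\{\|\xi\|<\epsilon\}$. Near $0$, all preimages of $\xi$
other than $A^{-1}\xi$ have weight $O(\|\xi\|^2)$ in $\mathcal T_{p^0}$. So we can fix $\epsilon$
and $\lambda<1$ with
\begin{equation}\label{contract}
\mathcal T_{p^0}h\le\lambda h\quad\text{on }B.
\end{equation}
Choose $N$ with $A^NB=T$. Then let $D$ be the union of two opposite balls about $\pm\xi_0$, so
small that they are disjoint from each other and from $B$, and that the sets $A^jD$,
$0\le j<2N$, are pairwise disjoint.

Modify $p^0$ inside one of these balls, as a smooth map into the sphere $S^d$, so that the point
$(-1,0,\dots,0)$ acquires exactly one preimage, which is regular. Modify it in the other ball by
the rule $p(-\xi)=Jp(\xi)$. The resulting map $p^1$ is admissible. Since
$\det(-I_d)=\det J=1$, the two preimages have the same sign. So $p^1$ has degree $\pm2$.

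\emph{Step 3: contraction.} The operator $\mathcal T:=\mathcal T_{p^1}$ is positive and
$\mathcal T1=1$. By \eqref{contract}, $\mathcal Th\le h$ everywhere. Regard the weights as
transition probabilities from $\xi$ to its preimages. They are all positive when
$\xi\notin D\cup\{0\}$, and a path that has entered $B$ can stay there.

For a given $\xi$, the set $A^{-j}\{\xi\}$ meets $D$ for at most one $j\in[0,2N)$. So one of the
ranges $[0,N)$ and $[N,2N)$ contains no such $j$. Since $A^NB=T$, we can use that range to steer a
path of positive probability into $B$. Hence the continuous function $\mathcal T^{2N}h$ is
everywhere less than $\epsilon$. Together with \eqref{contract}, this gives
$\mathcal T^{2N}h\le\lambda'h$ for some $\lambda'<1$.

Thus $\mathcal T$ has spectral radius less than $1$ on the Banach space of measurable functions
$f$ with $|f|\le ch$ for some $c$, normed by the least such $c$. The same is true of
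$\mathcal T_p$ for every admissible $p$ sufficiently $C^1$-close to $p^1$, because
$|p-p^1|\le c\,\|p-p^1\|_{C^1}h$.

\emph{Step 4: trigonometric polynomials.} Choose an admissible trigonometric polynomial $p$ that is
$C^1$-close to $p^1$. Add small generic combinations of the $\sin^22\pi\xi_i$ to its even
components, and of the $\sin2\pi\xi_i$ to its odd components. Since $m>d$, the corresponding
Laurent polynomials then have no common zero in $X\setminus\Omega$. They have none in $\Omega$,
where $p$ is close to a unit vector. So $p\cdot q^0=1$ for a real trigonometric polynomial $q^0$
with $q^0(-\xi)=Jq^0(\xi)$.

Let $w$ be an admissible trigonometric polynomial that is $C^1$-close to $p/|p|^2$, and put
$q:=w+(1-p\cdot w)q^0$. Then $q$ is admissible and $p\cdot q=1$. By choosing first $p$ and then
$w$, we make both $p$ and $q$ as $C^1$-close to $p^1$ as we wish. Let $a,\wt a$ be the filters with
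symbols $a_p,a_q$. They are real and even, and biorthogonal by \eqref{pq}.

\emph{Step 5: proof of} (1). Let $\wh f$ be the indicator function of $[-\frac12,\frac12)^d$. Define
the cascade operator by $\wh{\mathcal C_pu}(A\xi):=a_p(\xi)\wh u(\xi)$, and write
$[u,u']:=\sum_k\wh u(\cdot+k)\overline{\wh{u'}(\cdot+k)}$. Then
$[\mathcal C_pu,\mathcal C_pu]=\mathcal T_p[u,u]$.

For $u:=\mathcal C_pf-f$, the function $\wh u$ is bounded and compactly supported. The values of
$a_p$ on $K$ show that $\wh u(\xi+k)=O(|\xi|)$ for every $k\in\Z^d$. So $[u,u]\le ch$. By Step 3,
$\|\mathcal C_p^ju\|_2^2=\int_T\mathcal T_p^j[u,u]$ decays geometrically. Therefore
$\mathcal C_p^jf$ converges in $L_2$. The limit $\phi$ has Fourier transform
$\prod_{j\ge1}a_p(A^{-j}\xi)$, so it is the compactly supported refinable function of $a$, and it is
real and even. The same argument gives $\wt\phi$. By \eqref{pq},
$[\mathcal C_p^jf,\mathcal C_q^jf]=1$ for all $j$, and hence $[\phi,\wt\phi]=1$.

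\emph{Step 6: proof of} (2). Suppose that a component of $b$ is real and symmetric or antisymmetric
about $y/2$, where $y\in\Z^d$. Up to a constant, its symbol is $e^{-\pi iy\cdot\xi}b_0(\xi)$ with
$b_0$ real and $2\Z^d$-periodic. Fix representatives in $\R^d$ of the points $\tau\in K$. By
\eqref{PR}, the numbers $b_0(\xi+\tau)$ never vanish simultaneously, and
\[
\sum_\tau e^{-\pi iy\cdot\tau}\,b_0(\xi+\tau)\,E(\xi+\tau)\cdot q(A\xi)=0 .
\]
Choose $\vartheta\in\R$ with $\cos(\vartheta-\pi y\cdot\tau)\ne0$ for all $\tau$. Multiplying by
$e^{i\vartheta}$ and taking real parts, we see that the nowhere vanishing real vector
\[
\sum_\tau\cos(\vartheta-\pi y\cdot\tau)\,b_0(\xi+\tau)\,E(\xi+\tau)
\]
is orthogonal to $q(A\xi)$. As a function of $A\xi$ it is $2m\Z^d$-periodic. So $q/|q|$ is homotopic
to $-q/|q|$ as a map $\R^d/2m\Z^d\to S^d$. Since $d$ is even, these two maps have opposite degrees,
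and by Step 2 the degrees equal $\pm2(2m)^d$. This is a contradiction. \eop
\end{proof}

\section{Conclusions and Remarks}

When more than $d$ rows are missing, the $d$-variate biorthogonal matrix extension problem with
symmetry is governed by an inequality for the symmetry pattern and a power condition on minors at the
points of $\{1,-1\}^d$. An extension then comes with linear support control and, after bordering, a
factorization into symmetric lifting steps. In two variables, the same conditions and one Euler number
settle the problem over $\R$ and $\C$. Consequently, symmetric biorthogonal wavelets exist for all
scalar dilations, and for all dilation matrices in the plane when $r=1$. Real ones can fail to exist in
$\R^4$.

We have not obtained a complete criterion for $2\le s-r<d$. The same applies to $s-r=d\ge2$ over fields
that are not algebraically closed, apart from the real bivariate case. Example~\ref{ex:1}(c) shows that
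over $\R$ such a criterion must involve more than (A) and (B). We do not know whether (A) alone is
always sufficient over $\C$. Larger symmetry groups are not treated here.

\end{document}
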